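\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{cor*}{Corollary}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}

\title{Quadratic spherical categories of prime power dimension occur only at 2 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We determine the real quadratic fields over which there is a spherical analogue of a $p$-group. Call a complex fusion category a \textbf{$p$-category} if the norm of its global dimension is a power of the prime $p$. Those with integer Frobenius--Perron dimension are nilpotent \cite[\S 8]{ENO}, and they exist for every $p$.

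We show (Theorem \ref{thm:main}) that a spherical $p$-category whose Frobenius--Perron dimension is a quadratic irrational has
$$p=2 \qquad\text{or}\qquad p=5.$$
Nothing is assumed about the rank, or about the power of $p$. Both primes appear, since the even parts of the $A_7$ and $A_4$ subfactors have dimensions $8+4\sqrt2$ and $(5+\sqrt5)/2$, of norms $32$ and $5$.

Write $d$ for the degree of the global dimension of a $p$-category, and $p^a$ for its norm. Schopieray \cite{Sch21} studied the case $a=1$, and Meng, Schopieray and Yu \cite{MSY} classified the categories of dimension exactly $p$. They conjecture complete lists for $a\le d+2$, in which $d=2$ occurs only with $p=5$. They also ask \cite[Question 6.7]{MSY} whether, for each $k\geq1$, there are just finitely many such categories with $d\ge2$ and $a=d+k$, as $p$ varies.

Our theorem answers this question for pseudo-unitary categories with $d=2$. A separate argument (Theorem \ref{thm:degree}) answers it for arbitrary fusion categories with $d\ge(\log p)^2$. We fall short of answering the whole question. What remains is the range $3\le d<(\log p)^2$, together with those categories with $d=2$ which are not spherical or whose Frobenius--Perron dimension has larger degree.

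\section{Centres and Galois symmetry}
Let $\cC$ be a spherical fusion category of global dimension $D$. Its centre $Z(\cC)$ is modular \cite{Mug}. We write $T$ for the diagonal matrix of twists $\theta_X$, and $N$ for the order of $T$. We write $S$ for the $S$-matrix divided by $D$. Here is what we need to know about them.

\begin{fact}
\label{fact:verlinde}
The matrix $S$ is symmetric and unitary, and $S_{\one Y}=\dim(Y)/D$ is real and non-zero. A simple object is self-dual exactly when its row of $S$ is real. The characters of the fusion ring $K(Z(\cC))$ are the maps $\chi_W(X)=S_{XW}/S_{\one W}$, and the fusion multiplicities are
$$N_{XY}^Z=\sum_W \frac{S_{XW}S_{YW}\overline{S_{ZW}}}{S_{\one W}}.$$
\end{fact}
(See \cite[Chapter 8]{EGNO}.)

In particular, if $\tau(x)$ denotes the coefficient of $\one$ in $x\in K(Z(\cC))\otimes\mathbb{C}$, then
\begin{equation}
\label{eq:tau}
\tau(x)=\sum_W \frac{\chi_W(x)}{c_W^2},\qquad\text{where } c_W=\frac{1}{S_{\one W}}.
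\end{equation}
We reserve the letter $F$ for the simple object with $\chi_F=\FPdim$. Unitarity of $S$ gives $c_F^2=\FPdim Z(\cC)$, so $c_F=\pm\FPdim(\cC)$.

\begin{fact}
\label{fact:dnumber}
Each $c_W$ is an algebraic integer dividing $D$, and it is a $d$-number: its ratio with any of its Galois conjugates is a unit. The numbers $D$ and $\FPdim(\cC)$ are totally positive.
\end{fact}
(The numbers $c_W^2$, $D$ and $\FPdim(\cC)$ are formal codegrees, so \cite{Ost09} applies.)

\begin{fact}
\label{fact:galois}
The matrices $S$ and $T$ have entries in $\bbQ(\zeta_N)$, and define a representation of $SL_2(\bbZ/N)$. Suppose $ab\equiv1 \pmod N$, and let $\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$. Then the image $G_a$ of $\operatorname{diag}(a,b)$ is a signed permutation matrix, and
$$\sigma_a(S)=T^aST^bST^a=G_aS=SG_a^{-1}.$$
\end{fact}
(This is the congruence property and Galois symmetry of \cite{NS10,DLN}. No rescaling of $T$ is needed for a centre.)

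Thus there is a simple object $A_a$ with $\sigma_a(S_{\one W})=\pm S_{A_aW}$ for all $W$, the sign being independent of $W$. Its row is real, so $A_a$ is self-dual, and
\begin{equation}
\label{eq:eigen}
\chi_W(A_a)=\pm\frac{c_W}{\sigma_a(c_W)}.
\end{equation}

\begin{fact}
\label{fact:cauchy}
The primes dividing $N$ are the primes dividing the norm of $D$.
\end{fact}
(This is the Cauchy theorem \cite[Theorem 3.9]{BNRW}.)

\begin{fact}
\label{fact:indicator}
For a simple object $Z$ of $Z(\cC)$, the number
$$\nu(Z)=\sum_{X,Y}N_{XY}^Z\,S_{\one X}S_{\one Y}\,\frac{\theta_X^2}{\theta_Y^2}$$
is $\pm1$ if $Z$ is self-dual, and $0$ otherwise.
\end{fact}
(This is Bantay's formula \cite{Ban} for the Frobenius--Schur indicator; see \cite[Theorem 7.5]{NS07}.)

\section{Counting self-dual objects}
\label{sec:counting}
In this section we suppose that the norm of $D$ is odd, so $N$ is odd, and that $K=\bbQ(\FPdim(\cC))$ is a quadratic field. We write $x'$ for the conjugate of $x\in K$.

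Let $\Sigma$ be the set of self-dual simple objects of $Z(\cC)$. Since $2$ is invertible modulo $N$, we have an object $A=A_{1/2}$, and we put $\alpha=\FPdim(A)$. The plan is to estimate $|\Sigma|$ from both sides in terms of $\alpha$. The first lemma goes back to Coste and Gannon \cite{CG}.

\begin{lem}
\label{lem:square}
We have $A\otimes A\cong\bigoplus_{Z\in\Sigma}Z$.
\end{lem}
\begin{proof}
Substituting Fact \ref{fact:verlinde} into Fact \ref{fact:indicator} gives
$$\nu(Z)=\sum_W (ST^2S)_{\one W}\,(ST^{-2}S)_{\one W}\,\frac{\overline{S_{ZW}}}{S_{\one W}}.$$
Take $a=1/2$. By Fact \ref{fact:galois}, $ST^2S=T^{-a}\sigma_a(S)T^{-a}$ and $ST^{-2}S=T^{a}\sigma_{-a}(S)T^{a}$. As $S_{\one W}$ is real, $\sigma_a$ and $\sigma_{-a}$ agree on it. So the twists cancel, and the first two factors in the sum have product $S_{AW}^2$. Hence $\nu(Z)=N_{AA}^Z$. This is non-negative, so it is $1$ for $Z\in\Sigma$ and $0$ otherwise.
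\end{proof}

\begin{lem}
\label{lem:field}
Every $c_W$ lies in $K$, and $\chi_W(A)=\pm c_W/c_W'$. Moreover
$$\alpha=\FPdim(\cC)/\FPdim(\cC)'>1.$$
\end{lem}
\begin{proof}
Suppose $\sigma_a$ is trivial on $K$. Then $\FPdim(A_a)=1$ by Equation \eqref{eq:eigen} with $W=F$, so $A_a$ is invertible, and $A_a\otimes A_a\cong\one$. Its double braiding with a simple object $Y$ is therefore a scalar $\pm1$. This scalar is $\theta_{A_a\otimes Y}/(\theta_{A_a}\theta_Y)$, which has odd order, so it is $1$. Since $Z(\cC)$ is modular, $A_a=\one$. Thus $\sigma_a(c_W)=\pm c_W$ with a sign independent of $W$, and $W=F$ shows the sign is $+$. This proves that $c_W\in K$.

If instead $\sigma_a$ is non-trivial on $K$, then by total positivity
$$\FPdim(A_a)=\FPdim(\cC)/\FPdim(\cC)'\neq1.$$
So $\Sigma$ contains an object other than $\one$, and $A\ne\one$ by Lemma \ref{lem:square}. By the first paragraph $\sigma_{1/2}$ is non-trivial on $K$, and the remaining claims follow.
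\end{proof}

The upper bound comes from taking norms, much as in Ostrik's bound \cite{Ost19} for the rank in terms of the conjugates of the global dimension.

\begin{lem}
\label{lem:upper}
We have $|\Sigma|\le\alpha^{3/2}$.
\end{lem}
\begin{proof}
For each $a$ there is a permutation $\pi$ of the simple objects with $\sigma_a(S_{ZW})=\pm S_{\pi(Z)W}$. It takes real rows to real rows, so it preserves $\Sigma$. Since $\FPdim(Z)=c_FS_{ZF}$, Lemma \ref{lem:square} gives
$$\sum_{Z\in\Sigma}|\sigma_a(\FPdim Z)|=\left|\frac{\sigma_a(c_F)}{c_F}\right|\sum_{Z\in\Sigma}\FPdim(\pi(Z))=\left|\frac{\sigma_a(c_F)}{c_F}\right|\alpha^2.$$
This is $\alpha^2$ for half of the $a\in(\bbZ/N)^\times$, and $\alpha$ for the other half. Each $\FPdim(Z)$ is a non-zero algebraic integer in $\bbQ(\zeta_N)$, so by H\"older's inequality
\begin{align*}
|\Sigma|&\le\sum_{Z\in\Sigma}\prod_a|\sigma_a(\FPdim Z)|^{1/\varphi(N)}\\
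&\le\prod_a\Big(\sum_{Z\in\Sigma}|\sigma_a(\FPdim Z)|\Big)^{1/\varphi(N)}=\alpha^{3/2}.\qedhere
\end{align*}
\end{proof}

For the lower bound we use that the eigenvalues of $A$ lie, up to sign, in a geometric progression. The units of norm $1$ in $K$ are the numbers $\pm\eta^i$, for some $\eta>1$. By Fact \ref{fact:dnumber} and Lemma \ref{lem:field}, $\alpha=\eta^j$ for some $j\ge1$. Each $(\eta^i-\eta^{-i})^2$ is a rational integer, and we put
$$\beta=\prod_{i=1}^{2j}(\eta^i-\eta^{-i})^2.$$
The \textbf{$N$-part} of $\beta$ is its largest divisor all of whose prime factors divide $N$.

\begin{thm}
\label{thm:test}
Let $\cC$ be a spherical fusion category whose global dimension has odd norm, and whose Frobenius--Perron dimension is a quadratic irrational. Then the $N$-part of $\beta$ is at least $\eta^{3j}$.
\end{thm}
\begin{proof}
Each eigenvalue $w=\chi_W(A)$ is a unit of norm $1$ in $K$. Multiplication by $A$ is an integer matrix, so $w'=1/w$ is also an eigenvalue. Both have absolute value at most $\alpha$. Thus all the eigenvalues lie in
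$$E=\{\pm\eta^i : -j\le i\le j\}.$$

If $\chi_W(A)=\alpha$ then $c_W^2=\alpha\,|c_Wc_W'|$. The total weight of the eigenvalue $\alpha$ in Equation \eqref{eq:tau} is therefore $\kappa/\alpha$, where
$$\kappa=\sum_{W:\ \chi_W(A)=\alpha}\frac1{|c_Wc_W'|}.$$
This is a positive rational number, since $W=F$ contributes. By Facts \ref{fact:dnumber} and \ref{fact:cauchy}, every prime factor of its denominator $m$ divides $N$. In particular $m$ is odd.

Let $Q(x)=\prod(x-w)$, the product being over $w\in E\setminus\{\alpha\}$. Its coefficients are algebraic integers, so
$$\tau(Q(A))=\frac\kappa\alpha\,Q(\alpha)=2\kappa\prod_{i=1}^{2j}\alpha^2(1-\eta^{-2i})$$
is an algebraic integer. Its square is $4\kappa^2\beta$ times a unit. Hence $m^2$ divides $\beta$, and the $N$-part of $\beta$ is at least $m^2\ge\kappa^{-2}$.

On the other hand $A$ is self-dual, so $\tau(A^4)=|\Sigma|$ by Lemma \ref{lem:square}. All the terms of Equation \eqref{eq:tau} for $x=A^4$ are positive. Keeping only those with eigenvalue $\alpha$, and applying Lemma \ref{lem:upper}, we find
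$$\kappa\alpha^3\le|\Sigma|\le\alpha^{3/2}.$$
So $\kappa^{-2}\ge\alpha^3=\eta^{3j}$.
\end{proof}

\section{Calculations}
For the Fibonacci category, $\eta=(3+\sqrt5)/2$ and $j=1$. Then $\beta=3^2\cdot5^2$ has $N$-part $25$, against $\eta^3\approx17.9$, so Theorem \ref{thm:test} holds with little to spare.

For the even parts of the Haagerup subfactor, $\eta=(11+3\sqrt{13})/2$ and $j=1$. Now $\beta=3^4\cdot11^2\cdot13^2$ and $\eta^3\approx1298$. The prime $13$ supplies only $169$, and the inequality holds because $3$ also divides the dimension. This shortfall is typical.

\begin{thm}
\label{thm:main}
Let $\cC$ be a spherical fusion category whose global dimension has norm a power of the prime $p$. If $\FPdim(\cC)$ is a quadratic irrational, then $p=2$ or $p=5$, and $\FPdim(\cC)\in\bbQ(\sqrt p)$.
\end{thm}
\begin{proof}
By Facts \ref{fact:galois} and \ref{fact:cauchy}, the real quadratic field $K=\bbQ(c_F)$ lies in a cyclotomic field of $p$-power conductor. So $K=\bbQ(\sqrt p)$, with $p=2$ or $p\equiv1\pmod 4$. We have to exclude $p\ge13$, where Section \ref{sec:counting} applies.

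Since $p\equiv1\pmod4$ is prime, the fundamental unit $u=(x+y\sqrt p)/2>1$ has norm $-1$. Thus $\eta=u^2$, and
$$\eta-\eta^{-1}=(u-u^{-1})(u+u^{-1})=x\cdot y\sqrt p.$$
From $x^2-py^2=-4$ we see that $p\nmid x$. So the $p$-part of $(\eta-\eta^{-1})^2$ is at most $py^2=(u+u^{-1})^2$.

Let $\ord$ be the valuation on $K$ with $\ord(p)=1$. We have $\ord(\eta^2-1)\ge\frac12>\frac1{p-1}$, so the $p$-adic logarithm shows that
$$\ord(\eta^{2i}-1)=\ord(\eta^2-1)+\ord(i).$$
As $\ord((2j)!)\le 2j/(p-1)$, the $p$-part of $\beta$ is at most $(u+u^{-1})^{4j}p^{4j/(p-1)}$. By Theorem \ref{thm:test} it is at least $u^{6j}$. Taking $2j$-th roots removes the dependence on $j$:
$$\frac{u^3}{(u+u^{-1})^2}\le p^{2/(p-1)}.$$
Now $u+u^{-1}=y\sqrt p\ge\sqrt{13}$, so $u\ge(3+\sqrt{13})/2$. The left side increases with $u$, so it exceeds $2.7$. The right side is at most $13^{1/6}<1.6$, a contradiction.
\end{proof}

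A pseudo-unitary category is spherical, and its two dimensions agree \cite[\S8]{ENO}. Also, only finitely many fusion categories have a global dimension of given norm \cite[Theorem 3.1]{Sch21}. This gives

\begin{cor*}
For each $k$, there are finitely many pseudo-unitary fusion categories whose dimension is quadratic with norm $p^{2+k}$ for some prime $p$. If the global index of a finite depth subfactor is a quadratic irrational of prime power norm, it lies in $\bbQ(\sqrt2)$ or $\bbQ(\sqrt5)$.
\end{cor*}

In Theorem \ref{thm:main} it would not be enough to ask that the global dimension be quadratic. For any prime $p\equiv1\pmod4$, take the even part of the $A_{p-1}$ subfactor, whose dimension $p/(4\sin^2(\pi/p))$ has valuation $1-2/(p-1)$. Form the Deligne product of one Galois conjugate for each element of $\Gal(\bbQ(\zeta_p)^+/\bbQ(\sqrt p))$. This is a spherical $p$-category whose global dimension lies in $\bbQ(\sqrt p)$. That dimension is irrational, as its valuation is $(p-3)/4$.

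\section{Large degree}
In higher degree the units no longer form a single geometric progression, and we need another argument. It rests on a recent estimate of Schopieray, and on two classical results.

\begin{fact}
\label{fact:compression}
In a unitary representation of $SL_2(\bbZ/p^m)$, let $v$ and $w$ be fixed by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. If the diagonal matrices act on $v$ by a character of conductor $p$, then
$$\left|\left\langle\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)v,w\right\rangle\right|\le p^{-1/2}\,\|v\|\,\|w\|.$$
\end{fact}
(This is \cite[Lemma 4.1]{Sch26}.)

\begin{fact}
\label{fact:stickelberger}
Let $\psi$ be a character of $(\bbZ/p)^\times$ of order $n>1$, and $g(\psi)=\sum_a\psi(a)\zeta_p^a$. The prime $p$ splits completely in $\bbQ(\zeta_n)$. At the $\varphi(n)$ primes above $p$, the valuation of $g(\psi)$, normalized by $\ord(p)=1$, takes each value $i/n$ with $0<i<n$ and $\gcd(i,n)=1$ exactly once.
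\end{fact}
(This is Stickelberger's theorem; see \cite[\S6.2]{Was}.)

\begin{fact}
\label{fact:height}
A non-zero element of a cyclotomic field which is not a root of unity has absolute logarithmic height at least $(\log5)/12$.
\end{fact}
(This is due to Amoroso and Dvornicich \cite{AD}.)

Now let $\cC$ be any fusion category, spherical or not, of global dimension $D$. Put $K=\bbQ(D)$ and $d=[K:\bbQ]$. We pass to the sphericalization $\tilde\cC$, which has dimension $2D$, following \cite[\S2]{MSY}. Each simple object $X$ of $\cC$ has two lifts to $\tilde\cC$, of dimensions $\pm q_X$, and $D=\sum_Xq_X^2$. The centre $Z(\tilde\cC)$ contains an invertible object $z$ of order $2$, with $\dim(z)=\theta_z=-1$ and trivial self-braiding. From here on $S$, $T$, $N$ and $G_a$ belong to $Z(\tilde\cC)$.

\begin{lem}
\label{lem:different}
The different of $K$ divides $D$.
\end{lem}
\begin{proof}
The $q_X$ generate a real abelian field $L\supset K$. The Galois conjugates of the dimension are distinct characters of $K(\tilde\cC)$, so they are orthogonal. As in \cite[\S3]{MSY}, this gives $\sum_X\sigma(q_X)q_X=0$ for $1\ne\sigma\in\Gal(L/\bbQ)$. For $y$ in the inverse different of $L$, we conclude that $yD=\sum_X\Tr_{L/\bbQ}(yq_X)\,q_X$ is an algebraic integer. So the different of $L$ divides $D$, and the different of $K$ divides that of $L$.
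\end{proof}

For a character $\psi$ of $\Gal(K/\bbQ)$, put
$$r(\psi)=\sum_{\sigma\in\Gal(K/\bbQ)}\frac{\psi(\sigma)}{\sigma(D)}.$$
For spherical categories the next lemma is a case of \cite[Theorem 5.1]{Sch26}. We follow the proof there, using $z$ to avoid losing a factor of $2$.

\begin{lem}
\label{lem:conductor}
Suppose $K\subset\bbQ(\zeta_p)$ for an odd prime $p$. Then $|r(\psi)|\le p^{-1/2}$ for every $\psi\ne1$.
\end{lem}
\begin{proof}
Write $e_Y$ for the standard basis vectors, and let $v=e_\one-e_z$. Since $S_{\one\one}=S_{zz}=-S_{\one z}=1/(2D)$, we have $\langle Sv,v\rangle=2/D$, and so
\begin{equation}
\label{eq:conjugates}
\langle SG_a^{-1}v,v\rangle=2/\sigma_a(D).
\end{equation}
Let $\Gamma$ be the group of $a\in(\bbZ/N)^\times$ congruent to $1$ modulo the prime-to-$p$ part of $N$. It surjects onto $\Gal(K/\bbQ)$, and we regard $\psi$ as a character of $\Gamma$.

Let $N_z$ be the matrix of multiplication by $z$. Then $SN_zS^{-1}$ is diagonal with entries $\pm1$, so it is fixed by $\sigma_a$, and hence $G_a$ commutes with $N_z$. Thus each $G_av=(1-N_z)G_ae_\one$ has the form $\pm(e_Y-e_{z\otimes Y})$, and any two of these vectors are equal, opposite or orthogonal. If $G_av=\pm v$, then Equation \eqref{eq:conjugates} and the total positivity of $D$ show that the sign is $+$ and that $\sigma_a$ fixes $K$. So the $\Gamma$-orbit of $v$ consists of at least $d$ orthogonal vectors, and $\psi$ is trivial on the stabilizer of $v$.

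The projections $v_\psi=|\Gamma|^{-1}\sum_{a\in\Gamma}\psi(a)G_av$ therefore satisfy $\|v_\psi\|^2\le2/d$. Averaging Equation \eqref{eq:conjugates} against $\psi$ gives
$$\frac2d\,r(\psi)=\langle Sv_{\bar\psi},v\rangle=\langle Sv_{\bar\psi},v_\psi\rangle.$$
Use the Chinese remainder theorem to factor $S=S_{p'}S_p$ and $T=T_{p'}T_p$ into their prime-to-$p$ and $p$-parts. The twists of $\one$ and $z$ are $\pm1$, so $T_p$ fixes $v$. It then also fixes $v_{\bar\psi}$ and $S_{p'}^{-1}v_\psi$. Apply Fact \ref{fact:compression} to these two vectors.
\end{proof}

\begin{thm}
\label{thm:degree}
Let $\cC$ be a fusion category whose global dimension has degree $d$ and norm $p^{d+k}$, with $p$ prime and $k\ge1$. Write $k/d=k_0/d_0$ in lowest terms. Then
$$\varphi(d_0)\le\frac{12}{\log5}\,k_0\log p.$$
\end{thm}
\begin{proof}
The right side exceeds $5k_0$, so we may assume $k/d<1/3$.

By Lemma \ref{lem:different}, the real abelian field $K$ is ramified only at $p$. So $p$ is totally ramified in $K$, and $\ord(D)=1+k/d<4/3$. If the ramification were wild, $K$ would contain $\bbQ(\sqrt2)$ (for $p=2$) or the subfield of degree $p$ in $\bbQ(\zeta_{p^2})$ (for $p$ odd). The differents of these fields have valuations $3/2$ and $2-2/p\geq 4/3$, contradicting Lemma \ref{lem:different}. Thus $p$ is odd and $K\subset\bbQ(\zeta_p)$.

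At every prime above $p$, each $r(\psi)$ has valuation at least $-1-k/d$. Fix one such prime of $\bbQ(\zeta_p,\zeta_d)$. Since $1/D=\frac1d\sum_\psi r(\psi)$ and $p\nmid d$, some $r(\psi)$ has valuation exactly $-1-k/d$ there. This $\psi$ is non-trivial, because $r(1)$ is rational. Let $n$ be its order, and put
$$\xi=r(\psi)\,g(\bar\psi).$$
The automorphism of $\bbQ(\zeta_p,\zeta_n)$ which fixes $\zeta_n$ and sends $\zeta_p$ to $\zeta_p^b$ multiplies the two factors by $\psi(b)^{-1}$ and $\psi(b)$. So $\xi\in\bbQ(\zeta_n)$. We estimate its height.

The conjugates of $\xi$ are obtained by replacing $\psi$ by the other characters of order $n$. As $|g(\bar\psi)|=\sqrt p$, Lemma \ref{lem:conductor} shows that they all have absolute value at most $1$. Also $\xi$ is integral away from $p$. At the prime of $\bbQ(\zeta_n)$ where $g(\bar\psi)$ has valuation $i/n$, the valuation of $\xi$ is an integer satisfying
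$$\ord(\xi)\ge-1-\frac kd+\frac in.$$
So it is always at least $-1$, and it is negative only if $i/n\le k/d$. At our fixed prime equality holds, which forces $i/n=k/d$ and $\ord(\xi)=-1$.

Hence $n=d_0$, and $\xi$ is neither zero nor a root of unity. By Fact \ref{fact:stickelberger} its denominator is a product of at most $k_0$ primes of norm $p$. The height of $\xi$ is therefore at most $k_0\log p/\varphi(d_0)$, and Fact \ref{fact:height} gives the result.
\end{proof}

\begin{cor*}
For each $k\ge1$, there are finitely many fusion categories whose global dimension has degree $d$ and norm $p^{d+k}$, for some prime $p$ with $d\ge(\log p)^2$.
\end{cor*}
\begin{proof}
We have $k_0\le k$ and $d\le kd_0$, while $\varphi(d_0)\ge d_0^{2/3}$ for large $d_0$. So Theorem \ref{thm:degree} gives $d\le C(\log p)^{3/2}$, with $C$ depending only on $k$. This bounds first $p$, then $d$, and hence the norm. Now apply \cite[Theorem 3.1]{Sch21}.
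\end{proof}

Neither argument reaches cubic fields. The even parts of the $A_8$ and $A_6$ subfactors are $p$-categories of cubic dimension, for $p=3$ and $p=7$. We don't know whether only finitely many primes occur for spherical $p$-categories with cubic Frobenius--Perron dimension.

\end{document}
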